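\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ddbar}{\tfrac{\sqrt{-1}}{2}\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Specan}{Specan}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler Models under Deformation]
{K\"ahler Models and Monge-Amp\`ere Volumes under Deformations of Closed Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a closed complex manifold has a holomorphic map to a K\"ahler space which is generically finite onto its image, then its small deformations over a disc are bimeromorphic to K\"ahler manifolds. This extends the stability theorem of Kodaira and Spencer, and confirms a consequence of Demailly's transcendental Morse conjecture. The K\"ahler models have bounded volume, which gives uniform estimates for the volumes of $(1,1)$ classes and for complex Monge-Amp\`ere type equations.
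\end{abstract}

\maketitle

\section{Introduction}
\label{sec-int}

Let $M$ be a closed complex manifold of dimension $n\geq 2$ with two Hermitian metrics $\omega$ and $\chi$. For a real $(1,1)$ form $\theta$ and a smooth function $u$, put $\theta_u:=\theta+\ddbar u$, and call $u$ {\em admissible} if $\chi_u>0$. Given $1\leq\alpha\leq n$ and a smooth function $\psi>0$, the complex Monge-Amp\`ere type equation asks for an admissible $u$ and a constant $b$ with
\begin{equation}
\label{eq-main}
\chi_u^n=e^b\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha .
\end{equation}
The case $\alpha=n$ was solved by Tosatti and Weinkove~\cite{TW10}, and by Gill~\cite{Gill11} with a flow. The case $\alpha=1$ is Donaldson's equation~\cite{Don99}. Sun~\cite{Sun15} treated all $\alpha$ by a parabolic flow under a cone condition.

The theory is much stronger when the metrics are K\"ahler, because the volume $\int_M\chi_u^n$ is then independent of $u$. In general this volume need not even be bounded, by an example of Xia and Zhang~\cite{XZ26}. Guedj and Lu~\cite{GL22} showed that it stays between two positive constants if $M$ is in Fujiki's class $\mathcal C$, that is, if $M$ is bimeromorphic to a K\"ahler manifold. By Demailly and P\u aun~\cite{DP04}, class $\mathcal C$ consists of the manifolds which carry a K\"ahler current.

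One of the main aims of studying such equations on Hermitian manifolds is to produce these currents. The guiding problem is Demailly's transcendental Morse conjecture \cite[Conjecture 10.1]{BDPP13}. Let $\theta$ be a closed real $(1,1)$ form, and let $M(\theta,\leq 1)$ be the set where $\theta$ is nondegenerate with at most one negative eigenvalue. The conjecture says that $[\theta]$ contains a K\"ahler current as soon as
\begin{equation}
\label{eq-morse}
\int_{M(\theta,\leq 1)}\theta^n>0 .
\end{equation}
For first Chern classes of line bundles this is Demailly's theorem~\cite{Dem85}. On K\"ahler manifolds, the version for a difference of nef classes was proved by Tosatti~\cite{Tos26}, after work of Chiose~\cite{Chi16}, Popovici~\cite{Pop16} and Witt Nystr\"om~\cite{WN19}. Liu, Ma, Marinescu and Qin~\cite{LMMQ26} proved the conjecture on Moishezon manifolds and, under a nonvanishing hypothesis, in class $\mathcal C$. These theorems on transcendental classes assume that $M$ is in class $\mathcal C$, whereas the conjecture has this as a conclusion.

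The difference shows in deformations. Kodaira and Spencer~\cite{KS60} proved that small deformations of K\"ahler manifolds are K\"ahler. Campana~\cite{Cam91} and LeBrun and Poon~\cite{LP92} found that class $\mathcal C$ is not stable. But \eqref{eq-morse} is an open condition, and it holds for the pull-back of a K\"ahler form by a generically finite map. The conjecture therefore predicts that class $\mathcal C$ is stable at every manifold which has such a map. We prove this prediction.

Throughout the paper, $\cM\to\Delta$ is a proper holomorphic submersion onto the unit disc with connected $n$-dimensional fibres $M_t$, and $\omega$ is a Hermitian metric on $\cM$.

\begin{theorem}
\label{thm-main}
Suppose that there is a holomorphic map $\pi:M_0\to Z$ to a K\"ahler space which has rank $n$ at some point. Then there is $r>0$ such that $M_t$ is in class $\mathcal C$ for all $|t|<r$. More precisely, there are modifications $\rho_t:V_t\to M_t$ and K\"ahler forms $\Omega_t$ on the closed manifolds $V_t$ with
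\begin{equation}
\label{eq-uniform}
\Omega_t\geq\rho_t^*\omega,\qquad \int_{V_t}\Omega_t^n\leq C,
\end{equation}
where $C$ is independent of $t$.
\end{theorem}

No condition is placed on the singularities of $Z$ or on the Hodge numbers of $M_0$, and $\pi$ need not be projective. Thus the theorem applies to every manifold with a bimeromorphic morphism onto a compact K\"ahler space. Every manifold in class $\mathcal C$ has a {\em meromorphic} map of rank $n$ to a K\"ahler space, so by \cite{Cam91}, \cite{LP92} the holomorphy of $\pi$ cannot be dropped.

Besides the K\"ahler case, two cases follow from earlier work. If $Z$ is projective and the pull-back of an ample line bundle extends to $\cM$, one applies \cite{Dem85}. If $\pi$ is bimeromorphic and $Z$ has rational singularities, then $\pi$ deforms with $M_0$ (Horikawa~\cite{Hor76}, Koll\'ar and Mori~\cite{KM92}) and $Z$ stays K\"ahler (Bingener~\cite{Bin83}, Namikawa~\cite{Nam01}). In general, $H^2(M_0,\cO)$ obstructs the extension of line bundles and $R^1\pi_*\cO$ obstructs the deformation of $\pi$.

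Our starting point is that the holomorphic $n$-forms near a fibre of $\pi$ deform to all orders, even when the holomorphic functions do not. This is a consequence of the Grauert-Riemenschneider theorem, whose use in deformation problems goes back at least to Elkik~\cite{Elk78}. The deformed forms define a new formal family, whose central fibre may be reducible and nonreduced. We do not prove that the forms converge. Instead we show that this compact central fibre also lies in a convergent family.

The bound \eqref{eq-uniform} gives a Morse type inequality which is uniform in $t$.

\begin{theorem}
\label{thm-volume}
Under the assumption of Theorem~\ref{thm-main}, there is a constant $C$ with the following property. Let $|t|<r$ and $0\leq\epsilon\leq 1$. Let $\theta$ be a closed real $(1,1)$ form on $M_t$ with $-\omega\leq\theta\leq\omega$, such that $\theta_u\geq-\epsilon\omega$ for some smooth $u$. Then
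\begin{equation}
\label{eq-volume}
\Big|\Vol([\theta])-\int_{M_t}\theta^n\Big|\leq C\epsilon .
\end{equation}
In particular, let $\theta_t$ be a smooth family of closed real $(1,1)$ forms with $[\theta_0]$ nef and $\int_{M_0}\theta_0^n>0$. Then $[\theta_t]$ contains a K\"ahler current for small $t$, and $\Vol([\theta_t])\to\int_{M_0}\theta_0^n$.
\end{theorem}

For equation~\eqref{eq-main} we obtain the following estimate.

\begin{theorem}
\label{thm-equation}
Under the assumption of Theorem~\ref{thm-main}, let $\chi$ be another Hermitian metric on $\cM$. There is a constant $C$ such that, for all small $t$ and all admissible $u$ on $M_t$,
\begin{equation}
\label{eq-mass}
C^{-1}\leq\int_{M_t}\chi_u^n\leq C .
\end{equation}
For every $\psi$, any solution of \eqref{eq-main} on $M_t$ satisfies $e^b\|\psi\|_{L^{n/\alpha}(\omega^n)}\leq C$. When $\alpha=n$, also $e^b\|\psi\|_{L^1(\omega^n)}\geq C^{-1}$.
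\end{theorem}

These results fall short of the Morse conjecture itself, which we do not prove. It also predicts stability when $M_0$ only has a nef and big class, and over bases of higher dimension. Our argument uses both the map $\pi$ and the fact that the base is a disc.

Section~\ref{sec-pre} collects the known results that we need. In section~\ref{sec-lift} we lift the $n$-forms and blow up their base ideal. In section~\ref{sec-contr} we contract the subvarieties on which their ratios are constant. Section~\ref{sec-conv} passes from formal to convergent families, and section~\ref{sec-kahler} completes the proof of Theorem~\ref{thm-main}. Theorems~\ref{thm-volume} and~\ref{thm-equation} are proved in section~\ref{sec-revisit}.

\bigskip

\section{Preliminaries}
\label{sec-pre}

Complex spaces are Hausdorff and may be nonreduced. A K\"ahler form on a reduced space is locally given by a smooth strictly plurisubharmonic function in a local embedding. We replace $Z$ by $\pi(M_0)$, so that $Z$ is compact and $\pi$ is surjective and generically finite. We fix a K\"ahler form $\kappa$ on $Z$. Then $\pi^*\kappa$ is smooth, closed and semipositive, with kernel $\ker d\pi$.

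Put $\Delta^{(m)}=\Specan\C[t]/(t^{m+1})$. A {\em formal family} is a sequence of compact complex spaces $P^{(m)}$, flat over $\Delta^{(m)}$, such that $P^{(m)}$ is the subspace $t^{m+1}=0$ of $P^{(m+1)}$. They have a common topological space $P$. For $j>m$, flatness gives an exact sequence
\begin{equation}
\label{eq-flat}
0\longrightarrow\cO_{P^{(j-m-1)}}\xrightarrow{\ t^{m+1}\ }\cO_{P^{(j)}}\longrightarrow\cO_{P^{(m)}}\longrightarrow 0 .
\end{equation}
Morphisms, line bundles and sections on formal families are compatible sequences of such objects, the morphisms being taken over $\Delta^{(m)}$. The restrictions of $\cM$ to $\Delta^{(m)}$ form a formal family $M^{(m)}$.

\begin{theorem}[Grauert-Riemenschneider~\cite{GR70}, Takegoshi~\cite{Tak85}]
\label{thm-GR}
If $\pi:X\to Z$ is a proper, surjective and generically finite holomorphic map from a connected complex manifold, then $R^q\pi_*K_X=0$ for $q\geq 1$.
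\end{theorem}

The next statement combines flattening with resolution of singularities.

\begin{theorem}[Hironaka~\cite{Hir75}]
\label{thm-chow}
Let $c:X\to Y$ be a proper, surjective and generically finite map of reduced irreducible complex spaces. Over any relatively compact open subset of $Y$, there are a manifold $X'$, a proper modification $\nu:X'\to X$, and a line bundle on $X'$ which is relatively ample for $c\circ\nu$.
\end{theorem}

\begin{theorem}
\label{thm-moduli}
{\rm (a) (Grauert~\cite{Gra74}, Douady~\cite{Dou74})} Every compact complex space has a proper flat deformation over a germ of complex space from which any other deformation over a germ is induced by base change.

{\rm (b) (Douady~\cite{Dou66}, Pourcin~\cite{Pou69})} Let $\mathcal P$ and $\mathcal Q$ be proper and flat over a complex space $T$. The functor which sends $T'\to T$ to the set of $T'$-morphisms $\mathcal P\times_TT'\to\mathcal Q\times_TT'$ is represented by a complex space over $T$.
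\end{theorem}

A manifold which is projective over a compact K\"ahler space is K\"ahler~\cite{Fuj78}. So Theorem~\ref{thm-chow} shows that $M_0$ has a K\"ahler modification, and it is enough to prove Theorem~\ref{thm-main} for $t\neq0$. We also obtain the following standard fact.

\begin{lemma}
\label{lem-forms}
After shrinking $\Delta$, there is a smooth real $(1,1)$ form $\beta$ on $\cM$ whose restriction $\beta_t$ to each $M_t$ is closed, with $\beta_0=\pi^*\kappa$.
\end{lemma}

\begin{proof}
Being in class $\mathcal C$, $M_0$ satisfies the $\p\bar\p$-lemma~\cite{DGMS75}. Hence the Bott-Chern numbers of $M_t$ are constant near $0$~\cite{AT13}, and the harmonic spaces of the Bott-Chern Laplacian form a smooth vector bundle \cite{KS60}, \cite{Sch07}. Write $\pi^*\kappa$ as a harmonic form plus $\ddbar v$. Extend the harmonic form to a smooth section of this bundle and $v$ to a smooth function on $\cM$. Taking real parts gives $\beta_t$. Let $\beta$ be the pull-back of these forms by the $\omega$-orthogonal projections $T\cM\to TM_t$.
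\end{proof}

The volume $\Vol(a)$ of a real $(1,1)$ class is the supremum of $\int T_{ac}^n$ over closed positive currents $T\in a$, and is zero if there are none. It does not change under pull-back by a modification. On a closed K\"ahler manifold we use the following facts.
\begin{enumerate}
\item[(V1)] $\Vol(a)>0$ if and only if $a$ contains a K\"ahler current. Adding a nef class does not decrease the volume, and $\Vol(a)=a^n$ if $a$ is nef (Boucksom~\cite{Bou02}).
\item[(V2)] $\Vol(a-a')\geq a^n-n\,a^{n-1}\cdot a'$ for nef classes $a,a'$ (Tosatti \cite[Theorem 1.1]{Tos26}).
\item[(V3)] $\Vol([\theta])\leq\int_{\{\theta>0\}}\theta^n$ for every smooth closed real $(1,1)$ form $\theta$ (Demailly~\cite{Dem10}).
\end{enumerate}

\bigskip

\section{The base ideal of the canonical forms}
\label{sec-lift}

Let $K^{(m)}$ be the restriction of the relative canonical bundle $K_{\cM/\Delta}$ to $M^{(m)}$. For an open set $U\subset Z$, put
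\[
F_m(U)=H^0\big(\pi^{-1}(U),K^{(m)}\big),\qquad F(U)=\varprojlim_m F_m(U).
\]
Here $\pi$ is used only as a continuous map, so $F_m(U)$ need not be a module over $\cO_Z(U)$ when $m>0$. It is a Fr\'echet space for locally uniform convergence of the coefficients of $1,t,\dots,t^m$ in charts.

For $x\in M_0$, let $(R_x,\fm_x)$ be the completed local ring of $\cM$ at $x$. After a local trivialization of $K_{\cM/\Delta}$, each $s\in F(U)$ with $\pi(x)\in U$ defines an element $s_x\in R_x$. The following interpolation property replaces the missing module structure.

\begin{lemma}
\label{lem-interp}
Let $U\subset Z$ be Stein.

{\rm (a)} The maps $F(U)\to F_m(U)$ are surjective.

{\rm (b)} Let $x_1,\dots,x_l\in\pi^{-1}(U)$, let $U'$ be an open set containing all $\pi(x_i)$, and let $s'\in F(U')$. For every $N$ there is $s\in F(U)$ with $s_{x_i}-s'_{x_i}\in\fm_{x_i}^N$ for all $i$.
\end{lemma}

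\begin{proof}
By Theorem~\ref{thm-GR}, the Leray spectral sequence and Cartan's Theorem B, we have $H^1(\pi^{-1}(U),K_{M_0})=0$. So \eqref{eq-flat} gives exact sequences
\begin{equation}
\label{eq-lift}
0\longrightarrow F_0(U)\xrightarrow{\ t^m\ }F_m(U)\longrightarrow F_{m-1}(U)\longrightarrow0 ,
\end{equation}
and (a) follows.

A finite subset of $U$ has a fundamental system of Stein neighborhoods which are Runge in $U$. We may assume that $U'$ is one of them. We claim that $F_m(U)$ has dense image in $F_m(U')$. For $m=0$ this is the Runge theorem for the coherent sheaf $\pi_*K_{M_0}$~\cite{GR79}.

Let $m>0$ and $\sigma\in F_m(U')$. By induction and \eqref{eq-lift}, there are $a_j\in F_m(U)$ such that the image of $\sigma-a_j$ in $F_{m-1}(U')$ tends to zero. Apply the open mapping theorem to \eqref{eq-lift} on $U'$. It gives $e_j\to0$ in $F_m(U')$ with
\[
\sigma-a_j-e_j\in t^mF_0(U').
\]
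These elements are limits of elements of $t^mF_0(U)$, which proves the claim.

Now take $m\geq N$. The jet map $F_m(U')\to\bigoplus_iR_{x_i}/\fm_{x_i}^N$ is continuous and its target has finite dimension. Hence a dense subspace has the same image as the whole space. Together with (a), this proves (b).
\end{proof}

For a formal family $W$ with a morphism $\mu$ to $(M^{(m)})$, we write $W_U=(\pi\mu)^{-1}(U)$ and $W_z=(\pi\mu)^{-1}(z)$. Analytic subsets such as $W_z$ carry their reduced structure.

\begin{proposition}
\label{prop-W}
There are a formal family $W$, a morphism $\mu:W^{(m)}\to M^{(m)}$ and a line bundle $E$ on $W$ such that each $s\in F(U)$ defines a section of $E$ over $W_U$, linearly and compatibly with restriction, and the following hold.

{\rm (a)} If $U$ is Stein, then $F(U)$ generates $E$ on $W_U$.

{\rm (b)} If $U$ is Stein and $p,p'\in W_U$ lie over different points of $U$, then some $s\in F(U)$ vanishes at $p$ and not at $p'$.

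{\rm (c)} There is $z_0\in Z$ such that $\pi^{-1}(z_0)$ is finite and $\mu$ is an isomorphism over a neighborhood of $\pi^{-1}(z_0)$.
\end{proposition}

\begin{proof}
Let $\fa_x\subset R_x$ be the ideal generated by all $s_x$, where $s\in F(U')$ and $U'$ runs over the neighborhoods of $\pi(x)$. By Lemma~\ref{lem-interp}(b) and Krull's intersection theorem, $\fa_x$ is already generated by $F(U)$, for any one Stein neighborhood $U$ of $\pi(x)$.

We now blow up these ideals. Let $Q\subset M_0$ be a closed polydisc for local coordinates $(x,t)$ of $\cM$, so small that $\pi(Q)$ lies in a Stein open set $U$. The ring $\cO(Q)$ is Noetherian~\cite{Fri67}, and hence so is
\[
B_Q=\varprojlim_m\Gamma(Q,\cO_{M^{(m)}})\cong\cO(Q)[[t]].
\]
The maximal ideals of $B_Q$ are the points $x\in Q$, and its completed local rings are the $R_x$. Let $\fa_Q\subset B_Q$ be the ideal generated by $F(U)$. Since $\fa_QR_x=\fa_x$ for all $x\in Q$, this ideal does not depend on $U$. If $Q'\subset Q$ is another such polydisc, possibly for other coordinates, then $B_Q\to B_{Q'}$ induces isomorphisms of completed local rings. So it is flat, and $\fa_QB_{Q'}=\fa_{Q'}$.

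It follows that the graded algebras
\[
\bigoplus_{d\geq0}\fa_Q^d\big/t^{m+1}\fa_Q^d
\]
are compatible with restriction. They define a graded $\cO_{M^{(m)}}$-algebra which is locally of finite presentation. Let $\mu:W^{(m)}\to M^{(m)}$ be its analytic homogeneous spectrum. Over the interior of $Q$, it is the analytification of the subscheme $t^{m+1}=0$ of the blow-up of $\fa_Q$. The Rees algebra of $\fa_Q$ has no $t$-torsion, so the $W^{(m)}$ form a formal family. Put $E=\cO(1)\otimes\mu^*K^{(m)}$. Elements of $\fa_Q$ give sections of $\cO(1)$, and generators give generating sections. This defines the sections of $E$ and proves (a).

Let $p\in W$ lie over $x$. The value of $s$ in the fibre $E_p$ depends only on the class of $s_x$ in $\fa_x/\fm_x\fa_x$. By the Artin-Rees lemma, $\fm_x^N\cap\fa_x\subset\fm_x\fa_x$ for large $N$. So this value depends only on a finite jet of $s$ at $x$. To prove (b), choose $s_1\in F(U)$ with $s_1(p')\neq0$. Let $s'$ be equal to $0$ near $\pi\mu(p)$ and to $s_1$ near $\pi\mu(p')$, and apply Lemma~\ref{lem-interp}(b) at $\mu(p)$ and $\mu(p')$.

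Finally, let $z_0$ be a point with finite fibre. The map $\pi$ is finite over a small Stein neighborhood $U$ of $z_0$, so $\pi^{-1}(U)$ is Stein and $F_0(U)$ generates $K_{M_0}$ there. By Lemma~\ref{lem-interp}(a), $\fa_x=R_x$ on $\pi^{-1}(U)$. This proves (c).
\end{proof}

\bigskip

\section{The formal contraction}
\label{sec-contr}

The bundle $E$ is globally generated on each $W_z$, but need not be ample there. We contract the subsets on which it is trivial.

\begin{proposition}
\label{prop-Y}
There are a formal family $Y$, a morphism $c:W^{(m)}\to Y^{(m)}$ and a line bundle $L$ on $Y$ such that

{\rm (a)} $L$ is ample on $c(W_z)$ for every $z\in Z$;

{\rm (b)} $c^{-1}(c(p))=\{p\}$ for every $p\in W_{z_0}$.
\end{proposition}

Let $p\in W_z$ and let $U$ be a Stein neighborhood of $z$. Put
\[
\Phi_p=\{p'\in W_U:\ s(p')=0\text{ for all }s\in F(U)\text{ with }s(p)=0\}.
\]
By Proposition~\ref{prop-W}(b), this is an analytic subset of $W_z$, and in particular it is compact. Let $C_p$ be its connected component through $p$.

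For $p'\in\Phi_p$, the sections vanishing at $p$ and those vanishing at $p'$ form the same hyperplane of $F(U)$. So a section which is nonzero at $p$ trivializes $E$ on $\Phi_p$. Conversely, let $C\subset W_z$ be a connected analytic subset through $p$ on which $E$ is trivial. A section of $E|_C$ which vanishes at $p$ vanishes identically, so $C\subset C_p$. Thus {\em $C_p$ is the largest connected analytic subset of $W_z$ through $p$ on which $E$ is trivial}. In particular, the sets $C_p$ are independent of $U$ and form a partition of $W$.

\begin{lemma}
\label{lem-chart}
There are $s_0,\dots,s_l\in F(U)$, an open neighborhood $G\subset W_U$ of $C_p$ on which $s_0$ has no zero, and a ball $B\subset\C^l$ centered at $0$, such that
\[
g=(s_1/s_0,\dots,s_l/s_0):G\longrightarrow B
\]
is proper and $g^{-1}(0)=C_p$. The connected components of the fibres of $g$ are exactly the sets $C_{p'}$ which meet $G$.
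\end{lemma}

\begin{proof}
Choose $s_0$ with $s_0(p)\neq0$. On a relatively compact neighborhood of $W_z$, the set $\Phi_p$ is cut out by finitely many sections $s_1,\dots,s_l$. Take a relatively compact neighborhood $G_0$ of $C_p$ such that, on its closure, $s_0$ has no zero and the common zero set of $s_1,\dots,s_l$ is $C_p$. Let $B$ be a ball disjoint from $g(\p G_0)$, and put $G=G_0\cap g^{-1}(B)$. Then $g:G\to B$ is proper.

Let $C'$ be a connected component of a fibre and $p'\in C'$. The set $\pi\mu(C')$ is a compact connected analytic subset of the Stein space $U$, hence a point. Since $s_0$ trivializes $E$ on $C'$, we have $C'\subset C_{p'}$. On $C_{p'}$ the bundle $E$ is trivial, so $s_0$ has no zero and the ratios $s_i/s_0$ are constant. Therefore $C_{p'}\cap G$ is the intersection of $C_{p'}$ with a compact fibre of $g$. It is both open and closed in $C_{p'}$. So $C_{p'}\subset G$ and $C_{p'}=C'$.
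\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Y}]
Let $c:W\to Y$ be the topological quotient by the partition $\{C_p\}$. As $B$ shrinks, the sets $G$ form a fundamental system of saturated neighborhoods of $C_p$. Hence $Y$ is compact and Hausdorff.

The ratios $s_i/s_0$ are functions on every $W^{(j)}$, so they define compatible proper morphisms $g:W^{(j)}|_G\to B$. By Lemma~\ref{lem-chart}, the ringed space $(c(G),c_*\cO_{W^{(j)}})$ is the Stein factorization of this morphism. So $(Y,c_*\cO_{W^{(j)}})$ is a complex space. These spaces need not be flat over $\Delta^{(j)}$, and we keep only the functions which lift to all orders.

We claim that for each $m$ the image of
\begin{equation}
\label{eq-ML}
c_*\cO_{W^{(j)}}\longrightarrow c_*\cO_{W^{(m)}}
\end{equation}
is independent of $j$ for large $j$. The map $c(G)\to B$ is finite, so it suffices to prove this for the sheaves $\cA_j=g_*\cO_{W^{(j)}}$ on $B$. Let
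\[
\delta_j:\cA_j\longrightarrow R^1g_*\cO_{W^{(0)}}
\]
be the connecting map given by \eqref{eq-flat}, whose kernel is the image of $\cA_{j+1}$. It is a homomorphism of coherent $\cO_B$-modules. Multiplication by $t$ maps $\cA_j$ to $\cA_{j+1}$, and $\delta_{j+1}(ta)=\delta_j(a)$. So the images of the $\delta_j$ increase. After shrinking $B$, they are all equal for $j\geq j_0$.

Let $j>m+j_0$ and let $a$ be a germ of $\cA_j$. There is a germ $a'$ of $\cA_{j_0}$ with
\[
\delta_j(a)=\delta_{j_0}(a')=\delta_j(t^{j-j_0}a').
\]
Then $a-t^{j-j_0}a'$ lifts to $\cA_{j+1}$ and has the same image as $a$ in $\cA_m$. Since $Y$ is compact, the claim follows.

Let $\cO_{Y^{(m)}}$ be the stable image of \eqref{eq-ML}. For large $j$, it is the quotient of $c_*\cO_{W^{(j)}}$ by a coherent nilpotent ideal. Hence $Y^{(m)}=(Y,\cO_{Y^{(m)}})$ is a compact complex space, and $c:W^{(m)}\to Y^{(m)}$ is a morphism.

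To check flatness at $y\in Y$, put $R=\varprojlim_j(c_*\cO_{W^{(j)}})_y$. By the claim, $R$ maps onto $\cO_{Y^{(m)},y}$. By \eqref{eq-flat} and left exactness, the sequence
\[
0\longrightarrow R\xrightarrow{\ t^{m+1}\ }R\longrightarrow(c_*\cO_{W^{(m)}})_y
\]
is exact. Thus $R$ has no $t$-torsion and $\cO_{Y^{(m)},y}=R/t^{m+1}R$. So the $Y^{(m)}$ form a formal family.

On $G$ the bundle $E$ is trivialized by $s_0$. The transition functions $s_0/s_0'$ on the saturated sets $G\cap G'$ are defined and invertible to all orders, so they are units of $\cO_{Y^{(m)}}$. They define a line bundle $L$ with $c^*L=E$. For the same reason, the sections in $F(U)$ descend to $L$. They generate $L$ on the compact analytic set $c(W_z)$, and define a map from it to a projective space. The fibre of this map through $c(p)$ is the finite set $c(\Phi_p)$. This proves (a). Part (b) holds because $W_{z_0}$ is finite and $C_p$ is connected.
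\end{proof}

\bigskip

\section{Convergent families}
\label{sec-conv}

The conclusions of Proposition~\ref{prop-Y} concern only the central fibres. So any convergent families with the same central fibres will serve our purpose.

\begin{lemma}
\label{lem-conv}
There is a nonconstant holomorphic map $(\Delta',0)\to(\Delta,0)$ from a disc such that, with $\cM'=\cM\times_\Delta\Delta'$, the following exist: proper flat families $\cW$ and $\cY$ over $\Delta'$, morphisms
\[
\cM'\xleftarrow{\ \mu\ }\cW\xrightarrow{\ c\ }\cY
\]
over $\Delta'$, and a line bundle $\mathcal L$ on $\cY$. Over $0$ they restrict to $W^{(0)}$, $Y^{(0)}$, $\mu$, $c$ and $L$.
\end{lemma}

\begin{proof}
We first encode $L$ by a morphism. Let $\tilde Y^{(m)}=\Specan(\cO_{Y^{(m)}}\oplus L)$, where $L$ is an ideal of square zero. This is a formal family, and the projection $q:\tilde Y^{(m)}\to Y^{(m)}$ is finite and flat of degree two.

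Apply Theorem~\ref{thm-moduli}(a) to $W^{(0)}$, $Y^{(0)}$ and $\tilde Y^{(0)}$, and let $T$ be the product of $\Delta$ with the three base spaces. Pull back the three deformations and $\cM$ to $T$. By Theorem~\ref{thm-moduli}(b), there is a complex space $S$ over $T$ which parametrizes triples of morphisms $(\mu,c,q)$ between these families. The given triple on the central fibres is a point $o\in S$.

For each $m$, our formal families and morphisms give a morphism $\Delta^{(m)}\to(S,o)$ whose composition with $S\to\Delta$ is the inclusion. Hence $t^m\neq0$ in $\cO_{S,o}$ for every $m$. By the Nullstellensatz, $t$ does not vanish identically on the reduced germ of $S$ at $o$. So there is a holomorphic disc $(\Delta',0)\to(S,o)$ on which $t$ is not constant. Pulling back to it, we obtain $\cW$, $\cY$, $\tilde\cY$ and $\mu$, $c$, $q$.

After shrinking $\Delta'$, the map $q:\tilde\cY\to\cY$ is finite, and it is flat by the fibrewise criterion. So $q_*\cO_{\tilde\cY}$ is locally free of rank two, and it restricts to $\cO\oplus L$ on $Y^{(0)}$. Let $\mathcal L$ be its determinant.
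\end{proof}

Note that $\cM'$ is a connected manifold with central fibre $M_0$. From now on we shrink $\Delta'$ when necessary.

\begin{proposition}
\label{prop-V}
There are a manifold $\cV$, a proper modification $\rho:\cV\to\cM'$ and a line bundle $A$ on $\cV$ which is ample on
\[
D_z:=\rho^{-1}(\pi^{-1}(z))
\]
for every $z\in Z$.
\end{proposition}

\begin{proof}
Fix $p\in W_{z_0}$. On the central fibres, $\mu$ is an isomorphism over a neighborhood of $\mu(p)$. Since $\cW$ is proper and flat over $\Delta'$, the map $\mu:\cW\to\cM'$ is an isomorphism over a neighborhood of $\mu(p)$ in $\cM'$. Let $\cW^\circ$ be the reduced irreducible component of $\cW$ through $p$. Then $\cW^\circ\to\cM'$ is proper, surjective and of degree one, that is, a modification.

By Proposition~\ref{prop-Y}(b), $c:\cW^\circ\to c(\cW^\circ)$ has a finite fibre, so it is generically finite. Theorem~\ref{thm-chow} gives a manifold $\cV$, a modification $\nu:\cV\to\cW^\circ$ and a line bundle $H$ which is relatively ample for $c\nu$. Put $\rho=\mu\nu$ and
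\[
A_k=H\otimes(c\nu)^*\mathcal L^k .
\]
The map $c\nu$ sends $D_z$ into $c(W_z)$, where $\mathcal L$ is ample. So $A_k$ is ample on $D_z$ for some $k=k(z)$. The sets $D_z$ are the fibres of the proper map $\pi\rho:\rho^{-1}(M_0)\to Z$, and ampleness on fibres is an open condition. Thus $A_{k(z)}$ is ample on $D_{z'}$ for all $z'$ near $z$. This remains true for larger $k$, because $(c\nu)^*\mathcal L$ is semiample on each $D_{z'}$. As $Z$ is compact, we can take $A=A_k$ with $k$ large.
\end{proof}

\bigskip

\section{Construction of the K\"ahler metrics}
\label{sec-kahler}

We shall use the following consequence of compactness. If $a$ and $a'\geq0$ are continuous functions on a compact set, and $a>0$ wherever $a'=0$, then
\begin{equation}
\label{eq-compact}
a+\lambda a'>0\qquad\text{for all large }\lambda .
\end{equation}
We apply it to $(1,1)$ forms evaluated on compact sets of unit tangent vectors.

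For a compact analytic subset $D\subset\cV$, let $TD\subset T\cV|_D$ be the closed set formed by the Zariski tangent spaces of $D$. Choose local generators $f_{ik}$ of the ideal of $D$ and a partition of unity $\eta_i$ near $D$, and put
\[
\phi_D=\sum_{i,k}\eta_i|f_{ik}|^2 .
\]
At points of $D$, the form $\ddbar\phi_D$ is semipositive with kernel $TD$. The next lemma is well known; compare \cite[Proposition 3.3]{DP04}.

\begin{lemma}
\label{lem-metric}
If $A$ is ample on $D$, then $A$ has a smooth metric whose curvature is positive on a neighborhood of $D$ in $\cV$.
\end{lemma}

\begin{proof}
Choose sections of a power of $A|_D$ which embed $D$, and extend them holomorphically to small open subsets of $\cV$. They define local metrics on $A$ whose curvatures are positive on the nonzero vectors of $TD$. The difference of two local weights is a sum of terms $vf$ and $\overline{vf}$, with $v$ smooth and $f$ in the ideal of $D$. The complex Hessian of such a term vanishes on $TD$, and this remains true after multiplication by a cutoff function. So a partition of unity gives a metric whose curvature is positive on the nonzero vectors of $TD$. By \eqref{eq-compact}, it suffices to add a large multiple of $\phi_D$ to its weight.
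\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $D=\rho^{-1}(M_0)$ be the reduced central fibre of $\cV\to\Delta'$. Then $d\rho$ maps $TD$ into $TM_0$. Put
\[
N=\{v\in TD:\ d\pi(d\rho(v))=0\}.
\]
We first find a metric on $A$ whose curvature is positive on the nonzero vectors of $N$.

By Proposition~\ref{prop-V} and Lemma~\ref{lem-metric}, there are a finite open cover $\{U_i\}$ of $Z$ and smooth metrics $h_i$ on $A$ such that $h_i$ has positive curvature at all points of $D$ over $U_i$. Choose a smooth partition of unity on $Z$ subordinate to this cover. Pull it back to $M_0$, extend it to $\cM'$ by a smooth retraction, and pull it back to $\cV$. The resulting functions $\zeta_i$ have sum one, and
\[
\p\zeta_i(v)=0,\qquad\p\bar\p\zeta_i(v,\bar v)=0\qquad\text{for }v\in N .
\]
Let $\Theta_i$ and $\Theta$ be the real curvature forms of $h_i$ and $\prod_ih_i^{\zeta_i}$. On $N$ we have $\Theta=\sum_i\zeta_i\Theta_i$, which is positive on nonzero vectors.

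Now take the form $\beta$ of Lemma~\ref{lem-forms} and pull it back to $\cM'$. On $TD$, the form $\rho^*\beta$ is semipositive and vanishes exactly on $N$. By \eqref{eq-compact}, $\Theta+\lambda\rho^*\beta$ is positive on the nonzero vectors of $TD$ for large $\lambda$. By \eqref{eq-compact} again,
\begin{equation}
\label{eq-Omega}
\Omega=\Theta+\lambda\rho^*\beta+\lambda'\ddbar\phi_D
\end{equation}
is positive definite at every point of $D$ for large $\lambda'$. After shrinking $\Delta'$ and multiplying $\Omega$ by a constant, we may assume that $\Omega$ is positive on $\cV$ and dominates the pull-back of $\omega$.

Let $\tau\in\Delta'$ be small and nonzero, with image $t\in\Delta$. The fibre $\cV_\tau$ is smooth, because the critical values of $\cV\to\Delta'$ are discrete. The exceptional set of $\rho$ has finitely many components near $D$, so it contains no component of $\cV_\tau$. Hence $\rho:\cV_\tau\to M_t$ is a modification. Each term of \eqref{eq-Omega} is closed on $\cV_\tau$, so $\Omega|_{\cV_\tau}$ is a K\"ahler form.

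It remains to bound its volume. The classes $[\beta_t]$ stay bounded in $H^2(M_t,\mathbb R)\cong H^2(\cM',\mathbb R)$. The class $[\Theta]\in H^2(\cV,\mathbb R)$ is fixed, and the fibres $\cV_\tau$ with $\tau\neq0$ are homologous in $\cV$. Hence $\int_{\cV_\tau}\Omega^n$ is a fixed polynomial in $[\beta_t]$, and is bounded.

The map $\Delta'\to\Delta$ is open, so every small $t\neq0$ is the image of such a $\tau$. The case $t=0$ was treated in section~\ref{sec-pre}.
\end{proof}

\bigskip

\section{Return to the Monge-Amp\`ere type equations}
\label{sec-revisit}

\begin{proof}[Proof of Theorem~\ref{thm-volume}]
By \eqref{eq-uniform}, $\rho_t^*\theta_u+\epsilon\Omega_t\geq0$. So the classes
\[
a=[\rho_t^*\theta+\epsilon\Omega_t],\qquad a'=\epsilon[\Omega_t]
\]
are nef on $V_t$. From (V1) and (V2),
\[
a^n-n\,a^{n-1}\cdot a'\leq\Vol([\theta])\leq a^n .
\]
The eigenvalues of $\rho_t^*\theta$ with respect to $\Omega_t$ lie in $[-1,1]$, and therefore
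\[
\Big|\int_{V_t}\rho_t^*\theta^j\wedge\Omega_t^{n-j}\Big|\leq\int_{V_t}\Omega_t^n\leq C,\qquad 0\leq j\leq n .
\]
Expanding in powers of $\epsilon$ gives \eqref{eq-volume}.

For the last assertion, rescale so that $-\omega\leq\theta_t\leq\omega$. Given $\epsilon>0$, nefness gives $u$ with $(\theta_0)_u\geq-\frac\epsilon2\omega$. Extend $u$ smoothly to $\cM$. Then $(\theta_t)_u\geq-\epsilon\omega$ for small $t$, and \eqref{eq-volume} shows that $\Vol([\theta_t])\to\int_{M_0}\theta_0^n>0$. By (V1), $\rho_t^*[\theta_t]$ contains a K\"ahler current. Its direct image is a K\"ahler current in $[\theta_t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equation}]
Choose $\Lambda$ with $\chi\leq\Lambda\omega$ near $M_0$. For admissible $u$,
\[
0\leq\rho_t^*\chi_u\leq\Lambda\Omega_t+\ddbar(u\circ\rho_t).
\]
Stokes' theorem gives $\int_{M_t}\chi_u^n\leq\Lambda^n\int_{V_t}\Omega_t^n\leq C$.

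For the lower bound, put $\theta_t=\delta\beta_t$, with $\delta>0$ so small that $\theta_t\leq\chi$ for small $t$. Then $(\theta_t)_u\leq\chi_u$. Applying (V3) on $V_t$,
\[
\int_{M_t}\chi_u^n\geq\int_{\{(\theta_t)_u>0\}}(\theta_t)_u^n\geq\Vol([\theta_t]).
\]
By Theorem~\ref{thm-volume}, the right side tends to $\delta^n\int_{M_0}\pi^*\kappa^n>0$. This proves \eqref{eq-mass}.

Finally, let $(u,b)$ solve \eqref{eq-main}. Maclaurin's inequality gives
\[
\frac{\chi_u^n}{\omega^n}=e^b\psi\,\frac{\chi_u^{n-\alpha}\wedge\omega^\alpha}{\omega^n}\geq e^b\psi\Big(\frac{\chi_u^n}{\omega^n}\Big)^{1-\frac\alpha n}.
\]
So $\chi_u^n\geq(e^b\psi)^{n/\alpha}\omega^n$, with equality when $\alpha=n$. The estimates for $b$ follow by integrating and using \eqref{eq-mass}.
\end{proof}

\end{document}
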